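# t-perfect triangulations of closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs and Gellert proved that a triangulation of the projective plane is t-perfect if and only if it is perfect and $K_4$-free. We determine all closed surfaces for which this holds: they are the sphere, the projective plane and the Klein bottle. On these surfaces and on the torus, t-perfection and strong t-perfection are both equivalent to the absence of a loose odd wheel. On every surface, the full equivalence holds for triangulations whose cycles of length at most four are separating.

## 1. Introduction

Graphs are finite and simple. The stable set polytope $\mathrm{SSP}(G)$ is the convex hull of the characteristic vectors of the stable sets of $G$. A graph without isolated vertices is *t-perfect* if $\mathrm{SSP}(G)$ is described by
$$f\ge 0,\qquad f(u)+f(v)\le 1\ \ (uv\in E(G)),\qquad \sum_{v\in C}f(v)\le \frac{|C|-1}{2}\ \ (C\text{ an induced odd cycle}).$$
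It is *strongly t-perfect* if this system is totally dual integral.

A *hole* is an induced cycle of length at least four. If a vertex $v$ outside an induced cycle $C$ has at least two neighbours on $C$, they divide $C$ into paths called *sectors*. If $C$ is odd and at least three sectors have odd length, then $C$ and $v$ form a *loose odd wheel*. For example, $K_4$ is one.

A *triangulation* of a closed connected surface $S$ is a graph on at least four vertices embedded in $S$ so that every face is a disc bounded by a triangle. Consider the following properties of a triangulation $G$.

- **(a)** $G$ is t-perfect.
- **(b)** $G$ is strongly t-perfect.
- **(c)** $G$ is perfect and $K_4$-free.
- **(d)** $G$ contains no loose odd wheel.

The implications (c)⇒(b)⇒(a)⇒(d) are standard and do not use the embedding; see [2, Section 2].

**Previous results.** Benchetrit and Bruhn [1] proved that (a), (c) and (d) are equivalent on the sphere. Fuchs and Gellert [2] proved that on the projective plane (a), (b) and (c) are equivalent to "(d) holds and $G$ has no induced $\overline{C_7}$". Their proof uses the classification of irreducible Eulerian triangulations of that surface. Later work bounds the chromatic number of all t-perfect graphs [3, 4], but I know of no characterisation for any further surface.

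**New results.**

**Theorem A.** *Let $G$ be a triangulation of a closed surface $S$. Suppose that $S$ is the sphere, the projective plane or the Klein bottle, or that*

> (Sep) *every cycle of $G$ of length at most four separates $S$.*

*Then* (a), (b), (c) *and* (d) *are equivalent.*

Condition (Sep) holds, for instance, if all non-contractible cycles have length at least five. The Klein bottle case and the case (Sep) are new. For the projective plane, Theorem A shows that $\overline{C_7}$ can be dropped from the theorem of [2].

**Theorem B.** *For triangulations of the torus,* (a), (b) *and* (d) *are equivalent. A triangulation with these properties is imperfect if and only if it contains, as an induced subgraph, the nine-vertex graph $J$ defined in Section 5.*

**Theorem C.** *Every closed surface other than the sphere, the projective plane and the Klein bottle has a strongly t-perfect triangulation that is not perfect. The torus has one with 15 vertices.*

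Thus (a)⇔(c) holds on exactly three surfaces.

**Tools.** Besides elementary surface topology and LP duality, we use three known facts.

- The stable set polytope of a perfect graph is described by the non-negativity and clique inequalities [5].
- The 5-cycle is t-perfect [6, Chapter 68].
- A 3-colourable graph without odd holes is perfect, by the strong perfect graph theorem [7].

Rerouting holes through neighbourhoods is an idea from [1, 2]. The study of major vertices of a shortest odd hole follows [8], colouring monodromy is due to Fisk [9], and the recolouring argument for even pairs goes back to Fonlupt and Uhry [10].

## 2. Preliminaries

We write $P^\circ$ for the interior of a path $P$, and identify vertex sets with the subgraphs they induce. A vertex *sees* an edge if it is adjacent to both ends. The *link* of $v$ is the cycle formed by its neighbours in their cyclic order around $v$.

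Let $H$ be a graph of minimum degree at least two embedded in $S$. Suppose it has $V$ vertices, $E$ edges and $F$ faces, of which $T$ have length three. Euler's formula and $2E\ge 4F-T$ give
$$\chi(S)\le V-E+F\le V-E/2+T/4. \tag{E}$$
If equality holds throughout, all faces are discs of length three or four.

Two cycles *cross once* if they meet in a single path, possibly one vertex, along which they change sides. Their mod 2 intersection number is then 1, so neither separates $S$.

**In Sections 2–5, $G$ is a triangulation of $S$ with no loose odd wheel.** The number of odd sectors on an odd cycle is odd. Hence:

> (W) No vertex sees two edges of an odd hole.

Every neighbourhood $N(v)$ is connected and bipartite, so it has two well-defined *classes*. A path $avb$ *turns* at $v$ if $a$ and $b$ lie in the same class of $N(v)$. Otherwise it is *straight* at $v$.

**Lemma 1.** *If $P$ is an odd induced path in $N(v)$ and $c\notin P$ is adjacent to both its ends, then $c$ sees an edge of $P$.*

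*Proof.* Some subpath between consecutive neighbours of $c$ is odd. If it had length at least three, it would form with $c$ an odd hole violating (W). ∎

**Lemma 2.** *Let $P=p_1p_2\dots$ and $Q=q_1q_2\dots$ be disjoint induced paths, each contained in the neighbourhood of a vertex. Suppose that $G[P\cup Q]$ has no triangle. If $p_iq_j$ and $p_{i'}q_{j'}$ are edges with $i\le i'$ and $j\le j'$, then $i+j\equiv i'+j'\pmod 2$.*

*Proof.* Take a counterexample minimising $(i'-i)+(j'-j)$. Then $p_i\dots p_{i'}q_{j'}\dots q_j$ is an induced odd cycle. It has at least five vertices, so it contains two edges of $P$ or two of $Q$. This contradicts (W). ∎

Let $C$ be a hole and $v\in C$. The two neighbours of $v$ on $C$ divide the link of $v$ into two paths. Their interiors are the two *corners* at $v$. A *fan* at $v$ is an induced path in $N(v)$ joining these two neighbours. Each corner contains the interior of a fan. The fans at $v$ are odd if and only if $C$ is straight at $v$.

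**Lemma 3.** *Let $v,v'$ be non-adjacent vertices of an odd hole $C$. Let $R=p_0\dots p_m$ and $R'=q_0\dots q_{m'}$ be odd fans at $v$ and $v'$, where $p_0,q_0$ are the ends of the even path of $C-\{v,v'\}$ (possibly $p_0=q_0$). Suppose that the fans have disjoint interiors, and that no interior vertex of either has a neighbour in $C-\{v,v'\}$ outside its own fan. Then $p_1q_1$ is an edge, or $G[R^\circ\cup R'^\circ]$ contains a triangle.*

*Proof.* Suppose neither holds. There is an edge between $R^\circ$ and $R'^\circ$, since otherwise rerouting $C$ along both fans gives an odd hole violating (W).

Order the edges $p_iq_j$ between the interiors coordinatewise. Choose a minimal one $p_iq_j$ and a maximal one $p_{i'}q_{j'}$ above or equal to it. By Lemma 2, $i+j\equiv i'+j'\pmod 2$.

If these sums are even, then $p_0\dots p_iq_j\dots q_0$ and the even path of $C-\{v,v'\}$ form an odd hole. As $(i,j)\ne(1,1)$, it contains two edges of one fan. If the sums are odd, then $p_m\dots p_{i'}q_{j'}\dots q_{m'}$ and the odd path form an odd hole containing two edges of one fan. Both cases contradict (W). ∎

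## 3. Three-colourability

**Proposition 4.** *If $\chi(S)\ge0$ or* (Sep) *holds, then $G$ is 3-colourable.*

*Proof.* Each closed neighbourhood $N[v]$ has six proper 3-colourings. Each is determined by the colours of $v$ and any one neighbour. So a colouring of $N[u]$ can be *transported* along an edge $uv$ to the unique colouring of $N[v]$ that agrees with it on $u$ and $v$.

Transport around a closed walk permutes the colours. Call the walk *good* if this permutation is the identity, and *bad* otherwise. Triangles are good, so we obtain a monodromy homomorphism $\pi_1(S)\to \mathrm{Sym}(3)$. If every cycle is good, transport defines a 3-colouring of $G$. We show that there is no bad cycle.

**Step 1: $G$ has no induced $\overline{C_7}$.**

Let $xy$ be an edge and $v$ a vertex adjacent to neither end. Let $X$, $Y$ and $M$ consist of the neighbours of $v$ that are adjacent, among $x$ and $y$, to $x$ only, to $y$ only, and to both, respectively.

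> (1) If $r\in X$ has a neighbour in $X\cup M$, then $r$ is adjacent to all of $Y$. The same holds with $X$ and $Y$ exchanged.

Indeed, a non-neighbour $s\in Y$ gives a 5-hole $vrxys$, and the neighbour of $r$ sees $vr$ and $rx$.

> (2) Every odd induced path in $N(v)$ with both ends in $M$ has a subpath $mrsm'$ with $m,m'\in M$, $r\in X$ and $s\in Y$.

Take a shortest odd subpath with both ends in $M$. It has no interior vertex in $M$, and it has length at least three because $G$ is $K_4$-free. By Lemma 1, $x$ sees one of its edges, which has an end $r\in X$. Likewise $y$ sees an edge with an end $s\in Y$. The first edge cannot have both ends in $X$, as by (1) they would form a triangle with $s$ in $N(v)$. So it is an end edge of the subpath, and likewise so is the second. By (1), $rs$ is an edge. This proves (2).

Label $\overline{C_7}$ by $\mathbb Z_7$, with $i$ adjacent to $i\pm1$ and $i\pm2$. In (2), the vertices $v,r,m,x,y,m',s$, in this order, induce $\overline{C_7}$.

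Now suppose $G$ has an induced $\overline{C_7}$, and take $v=0$, $x=3$, $y=4$. The vertices $2,5\in M$ lie in different classes of $N(v)$. Apply (2) within each of the two arcs of the link of $v$ between $2$ and $5$. We obtain $r_1,s_1$ in the interior of one arc and $r_2,s_2$ in the interior of the other. The 4-cycles $v\,r_1\,x\,r_2$ and $v\,2\,y\,5$ cross once. So (Sep) fails, and therefore $\chi(S)\ge0$.

Let $U$ be the set of all vertices lying in induced copies of $\overline{C_7}$. We have just shown that $G[U]$ has minimum degree at least six. By Euler's formula it is 6-regular. Consequently, in every copy, $i-2$ and $i+2$ are opposite in the cyclic order of the six neighbours of $i$ in $G[U]$.

Moreover, both paths obtained from (2) have ends $2$ and $5$. By (1), $r_1s_2$ is an edge, so $r_1$ and $r_2$ lie in the same class of $N(v)$. The two paths are therefore $mr_1s_1m'$ and $mr_2s_2m'$ for the same $m,m'$. Then both $r_1$ and $r_2$ are opposite $m'$ at $x$, a contradiction.

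**Step 2: every 4-cycle is good.**

Suppose two non-adjacent vertices $v,c$ both see an edge $xy$. We claim:

> (3) For every common neighbour $z$ of $v$ and $c$, the path $vzc$ turns at $z$.
>
> (4) Two common neighbours of $v$ and $c$ lie in the same class of $N(v)$ if and only if they lie in the same class of $N(c)$.

If $z$ is adjacent to $x$ or $y$, then $vxc$ or $vyc$ is a path in $N(z)$, which gives (3). Otherwise (3) follows from Step 1 and (2), applied in $N(z)$.

For (4), we first show that $N(v)\cup N(c)$ contains no triangle. Such a triangle has vertices $r\in N(v)\setminus N(c)$ and $s\in N(c)\setminus N(v)$. Its third vertex $s'$ is not a common neighbour, since the odd path $vrsc$ in $N(s')$ would contradict (3). By symmetry let $s'\in N(c)\setminus N(v)$. As $G$ is $K_4$-free, we may assume that $r$ is not adjacent to $x$, and then that $x$ is not adjacent to $s$. Now $s'$ sees two edges of the 5-hole $vrscx$, a contradiction.

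If (4) fails, choose induced paths $P\subseteq N(v)$ and $Q\subseteq N(c)$ with the same ends, different parities and minimum total length. Their ends are non-adjacent, and by minimality their interiors are disjoint. Lemma 2, applied to $P$, $Q^\circ$ and the two end edges of $Q$, gives a contradiction. This proves (4).

A 4-cycle with a chord is good, and so is one that turns everywhere. Let $vacb$ be a 4-hole that is straight at $v$. By Lemma 1, $c$ sees an edge of $N(v)$. By (3) and (4), the hole turns at $a,b$ and is straight at $c$. Transport thus gives $v,a,c,b,v,a$ the colours $1,2,1,3,1,2$, and the hole is good.

**Step 3: a shortest bad cycle.**

Suppose $Z=z_0\dots z_{\ell-1}$ is a shortest bad cycle. It is a hole, and $\ell\ge5$. If an outside vertex has at least two neighbours on $Z$, it forms a bad cycle with one of its sectors. So its neighbours lie among three consecutive vertices of $Z$.

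Put $A_i=N(z_{i-1})\cap N(z_{i+1})$. By Step 2, replacing $z_i$ by any vertex of $A_i$ gives a shortest bad cycle. In particular, $A_{i-1}$ and $A_{i+1}$ are disjoint and have no edges between them. We note two facts.

> (5) An induced path in $N(z_i)$ from $A_{i-1}$ to $A_{i+1}$, with no interior vertex in these sets, has the parity of $\ell$.
>
> (6) If $A_i$ is stable, it lies in one class of $N(z_{i-1})$ and in one class of $N(z_{i+1})$.

The path in (5) has at least two edges and forms a hole with $Z-\{z_{i-1},z_i,z_{i+1}\}$. This hole is even by (W). Fact (6) follows from Lemma 1.

**Step 4: $\ell$ is not even.**

Suppose $\ell\ge6$ is even. An *exit* from $a\in A_i$ is an induced path starting at $a$ that either lies in $N(z_{i-1})$ and meets $A_{i-2}$ exactly in its last vertex, or lies in $N(z_{i+1})$ and meets $A_{i+2}$ exactly in its last vertex. Exits of both kinds exist. We claim that all exits from $a$ have the same parity $\varepsilon(a)$.

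It suffices to compare, for $a\in A_1$, an exit $P$ ending at $b\in A_{-1}$ with an exit $P'$ ending at $c\in A_3$. If $A_1$ is stable, both are even by (5) and (6).

Suppose $A_1$ contains an edge. Colour $N[z_0]$ and transport the colouring through $z_1$ to $N[z_2]$. By (3), $z_0$ and $z_2$ receive the same colour. All closed walks of length at most five are good, so the two colourings combine to a proper 2-colouring of $N(z_0)\cup N(z_2)$.

Follow $P$ from $b$ to the first vertex $p$ with a neighbour on $P'$. Move to its neighbour $q\in P'$ nearest to $c$, and follow $P'$ to $c$. This gives an induced path $Q$. By the 2-colouring, its parity is the sum of the parities of $P$ and $P'$.

Together with $z_4\dots z_{\ell-2}$, the path $Q$ forms a hole. This hole is bad, since it differs from $Z$ by triangles, 4-cycles and the good closed walk $z_0pqz_2z_1z_0$. If it were odd, it would have length at least $\ell+1$. Then $Q$ would have at least six vertices and would contain two edges of $P$ or two of $P'$, contrary to (W). So $Q$ is even, which proves the claim.

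Next, two vertices $a,a'\in A_{-1}\cup A_1$ lie in the same class of $N(z_0)$ if and only if $\varepsilon(a)=\varepsilon(a')$. Since $N(z_0)$ is connected, it suffices to check this when they are joined by an induced path in $N(z_0)$ with no interior vertex in $A_{-1}\cup A_1$.

- If $a,a'$ lie in different sets, the path is an exit from both, and it is even by (5).
- If both lie in $A_1$, say, extend the path by an exit from $a'$ to $A_{-1}$. The resulting walk contains an exit from $a$ with the same ends, and hence with the same parity.

By (5), for every odd $i$ we can replace $z_i$ by a vertex of $A_i$ whose exits are even. The new shortest bad cycle turns at all even positions. Repeat the argument on it, now replacing the vertices in even positions. This creates turns at all odd positions. It keeps the turns at even positions, because 4-cycles are good. But an even cycle that turns everywhere is good, a contradiction.

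**Step 5: $\ell$ is not odd.**

Suppose $\ell$ is odd. By (W), each $A_i$ is stable. By (5) and (6), every shortest bad cycle is straight everywhere. So the monodromy of $Z$ has order three.

> (7) For any corners $\kappa$ at $z_{i-1}$ and $\kappa'$ at $z_{i+1}$, there are $p\in\kappa$ and $q\in\kappa'$, possibly equal, such that $z_{i-1}z_iz_{i+1}qp$ is a 4-cycle or a 5-cycle with a chord.

This is clear if the corners meet. Otherwise take fans $R,R'$ through them, both starting at $z_i$. If $R^\circ$ contains a vertex of $A_{i-2}$, replace $z_{i-2}$ by it and shorten $R$ accordingly. Do the same for $R'$ and $A_{i+2}$, and repeat as long as possible.

Now Lemma 3 applies. Its first outcome gives (7) directly. In the second, by symmetry, some $p\in R^\circ$ sees an edge $qq'$ of $R'^\circ$. Then $q'$ sees two edges of the 5-cycle in (7), so that cycle has a chord. This proves (7).

The cycles in (7) are good. We show that two such cycles cross once. Choose a left and a right side along the path $z_{-1}z_0z_1z_2$, and call the corners at $z_i$ accordingly $\lambda_i$ and $\rho_i$.

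- If $\lambda_{-1}\cap\lambda_1=\rho_{-1}\cap\rho_1=\emptyset$, take the cycles for $(\lambda_{-1},\rho_1)$ and $(\rho_{-1},\lambda_1)$. They meet exactly in $z_{-1}z_0z_1$ and cross there.
- Otherwise, by symmetry, there is $t\in\lambda_{-1}\cap\lambda_1$. It is adjacent to neither $z_0$ nor $z_2$. The cycle $z_{-1}z_0z_1t$ and the cycle for $(\lambda_0,\lambda_2)$ meet exactly in $z_0z_1$ and cross there.

Both cycles are non-separating. A 5-cycle with a chord is the mod 2 sum of a triangle and a 4-cycle, so (Sep) fails. Hence $S$ has Euler genus at most two.

A regular neighbourhood of the union of our two cycles is non-planar, so it has Euler genus at least one. Its complement in $S$ therefore consists of discs and at most one Möbius band. By van Kampen's theorem, the quotient of $\pi_1(S)$ by the normal closure of the two cycles has order at most two. The monodromy factors through this quotient, yet its image has an element of order three. This contradiction completes the proof. ∎

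## 4. Shortest odd holes

**In Sections 4 and 5 we also assume that $G$ is 3-coloured and has an odd hole.** Let $C$ be a shortest odd hole, of length $n=2k+1$. It turns at a vertex exactly when the two neighbours of that vertex on $C$ have the same colour. If it never turns, it is coloured cyclically and $3$ divides $n$.

An outside vertex $u$ with at least two neighbours on $C$ has exactly one odd sector. By the choice of $C$, this sector has length $1$ or $n-2$. So $u$ is of one of three types:

- a *twin* of a vertex $c\in C$: its neighbours on $C$ are the two neighbours of $c$;
- a *hat*: its neighbours on $C$ are the ends of one edge;
- a *major*: it has at least three neighbours on $C$, it sees one edge $e(u)$, and its other sectors are even.

The neighbours of a major $u$ lie at even distance from the ends of the path $C-e(u)$. The $k$ vertices at odd distance from these ends are called *$u$-odd*. They are pairwise non-adjacent.

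A *blocker* at $v\in C$ is a neighbour of $v$ that sees an edge of $C-v$. Every blocker is a major.

**Lemma 5.** *Let $P=p_0\dots p_m$ be a fan at $v$.*

1. *If $P$ contains no blocker at $v$, then $G[(C-v)\cup P]$ is bipartite. In particular, $P$ is odd.*
2. *If $p_h$ is the first blocker at $v$ on $P$, then $h$ is even.*

*Proof.* Write $C=c_0\dots c_{n-1}$ with $c_0=v$ and $c_1=p_0$, and put $F=c_2\dots c_{n-2}$. For a vertex of $P$ that is not a blocker, the indices of its neighbours in $F$ all have the same parity. For a blocker, the first such index is even. Both assertions therefore follow from this claim:

> If no blocker precedes $p_h$, and $c_b$ is the first neighbour of $p_h$ in $F$, then $h\equiv b\pmod2$.

We use induction on $h$, the case $h=0$ being clear. Let $p_g$ be the last vertex before $p_h$ with a neighbour in $c_2\dots c_b$, and let $c_a$ be its last neighbour there. By induction, $a\equiv g\pmod 2$. If the claim fails, the induced cycle $p_g\dots p_hc_b\dots c_a$ is odd. Then $h=g+1$ by (W), and so $a\equiv b\equiv g\pmod 2$.

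Suppose these numbers are even. Then $h\ne m$, so $p_g$ is adjacent to neither $c_1$ nor $c_{n-1}$. Hence $p_g$ is $c_1$ or a twin of $c_1$. On the odd hole obtained by replacing $c_1$ with $p_g$, the vertex $p_h$ sees $c_0p_g$. Its other sectors are even, so $b$ is odd, a contradiction.

Suppose they are odd. Then $h\ge2$, so $p_h$ is $c_{n-1}$ or a twin of $c_{n-1}$. On the odd hole obtained by replacing $c_{n-1}$ with $p_h$, the vertex $p_g$ sees $p_hc_0$. So $a$ is even, again a contradiction. ∎

In particular, **if $C$ turns somewhere, it has at least two majors**: there is a blocker in each corner at a turn.

Call a fan *clean* if its interior contains no twin and no major. Clean fans are odd by Lemma 5.

**Lemma 6.** *Let $R$ be a clean fan at $v$.*

1. *No other vertex of $C$ with the colour of $v$ has a clean fan.*
2. *Let $u$ be a major such that $v\notin e(u)$ and $u$ has at least three neighbours in $C-v$. Then $u$ sees an edge of $R$. Hence $u$ has the colour of $v$ and a neighbour in $R^\circ$. This applies to every major not adjacent to $v$.*
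3. *Let $P$ be a fan at a vertex $v'\in C\setminus N[v]$. Then $P^\circ$ contains a vertex with a neighbour in $R^\circ$, or a major $u$ with $v\in e(u)$.*

*Proof.* 1. Suppose $R'$ is such a fan. Then $G[R\cup R']$ is 2-coloured, so Lemma 3 gives the edge $p_1q_1$. With the even path in that lemma, it gives an induced odd cycle shorter than $C$. This must be a triangle in $G[R\cup R']$, a contradiction.

2. Write $C=c_0\dots c_{n-1}$ with $v=c_0$, and $R=p_0\dots p_m$ with $p_0=c_1$. Let $c_a$ and $c_b$ be the first and last neighbours of $u$ in $c_1\dots c_{n-1}$. Then $b\ge a+2$, and the subpath of $C$ from $c_a$ to $c_b$ through $v$ is even. Rerouting it along $R$ gives an odd induced path.

Take an odd subpath of this path between consecutive neighbours of $u$. If it is a single edge, it is an edge of $R$, as required. Otherwise it forms an odd hole with $u$. By (W), it then lies in $c_a\dots c_1p_1$ or in $p_{m-1}c_{n-1}\dots c_b$. The hole is thus shorter than $C$, a contradiction.

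3. If $P$ contains a blocker at $v'$, apply part 2. Otherwise, by Lemma 5, the two neighbours of $v$ on $C$ are joined by an even induced path in $G[(C-\{v,v'\})\cup P]$. If there were no edge between $P^\circ$ and $R^\circ$, this path and $R$ would form an odd hole violating (W). ∎

**Lemma 7.** *If $u$ is a major and $s$ is $u$-odd, then $u$ has a neighbour in each corner at $s$.*

*Proof.* Write $C=c_0\dots c_{n-1}$ with $s=c_0$. Then $e(u)=c_jc_{j+1}$ with $j$ odd. The neighbours of $u$ have odd index at most $j$ or even index at least $j+1$. Suppose $P=p_0\dots p_m$ is a fan at $s$, with $p_0=c_1$, such that $u$ has no neighbour in $P^\circ$.

*Case 1: $P$ contains no blocker at $s$.* By symmetry, assume that the first neighbour $c_a$ of $u$ has $a\le j-2$. Put $Q_1=c_1\dots c_a$ and $Q_2=c_{j+1}\dots c_{n-1}$. Choose $p_g,p_h\in P^\circ$ with neighbours in $Q_1$ and $Q_2$ respectively, and with $|g-h|$ minimum. Such vertices exist, since $p_1$ and $p_{m-1}$ are candidates.

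Take induced paths from $u$ to $p_g$ through $Q_1$, and from $u$ to $p_h$ through $Q_2$. By Lemma 5, their lengths have the parities of $g+1$ and $h$. With the subpath of $P$ between $p_g$ and $p_h$, they form an odd hole $D$. By (W), $|g-h|\le1$.

The hole $D$ omits $c_0,c_{j-1},c_j$ and has at most three vertices outside $C$. Since $|D|\ge n$, we must have $|g-h|=1$ and $Q_1\subseteq D$. But then $s$ sees the edges $c_1p_g$ and $p_gp_h$ of $D$, contrary to (W).

*Case 2: $P$ contains a blocker $p$ at $s$.* Then $e(p)=c_rc_{r+1}$ with $r$ even and $2\le r\le n-3$. By symmetry, assume $r<j$. Deleting the edges $e(u)$ and $e(p)$ from $C$ leaves the paths
$$L=c_{r+1}\dots c_j,\qquad O=c_{j+1}\dots c_{n-1}c_0\dots c_r.$$
Every induced $u$–$p$ path through $L$ is even, and every such path through $O$ is odd. Two such paths, one of each kind, form an odd hole unless together they contain both ends of $e(u)$ or both ends of $e(p)$. Such a hole can omit at most two vertices of $C$.

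Suppose $u$ has a neighbour in $L-c_j$. Choose the first path avoiding $c_{j-1},c_j$ and the second with interior in $c_{j+1}\dots c_0$. The resulting hole omits at least four vertices of $C$, which is impossible.

So $u$ has a neighbour $c_i\in O^\circ$. Choose the second path through the part of $O$ between $c_0$ and $c_i$. We obtain an odd hole $C'$ omitting $c_r$ and $c_{j+1}$, and hence no other vertex of $C$. In particular, $c_0$ is an end of $O^\circ$, which forces $j=n-2$. The hole $C'$ has length $n$, and the neighbours of $s$ on it are $c_1$ and $p$.

As $j=n-2$, every blocker on $P$ satisfies our assumption $r<j$. So we may take $p$ to be the first one. The subpath $P'$ of $P$ from $c_1$ to $p$ is even by Lemma 5(2), and it is a fan of $C'$ at $s$. By Lemma 5(1), an interior vertex of $P'$ sees an edge of $C'-s$. By (W), this edge avoids $p$. By our assumption on $P$, it avoids $u$. It is therefore an edge of $C-s$, contradicting the choice of $p$. ∎

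**Proposition 8.** *Some shortest odd hole has a major. Every shortest odd hole with a major is crossed once by a 4-cycle. In particular,* (Sep) *fails.*

*Proof.* Suppose no shortest odd hole has a major. Then all of them are coloured cyclically, and $n\ge9$. Choose one, $c_0\dots c_{n-1}$, together with fans at $c_0$ and $c_3$, so that the total length of the fans is minimum.

A twin in the interior of either fan could replace the corresponding vertex of the hole. This would shorten that fan and leave the other a fan. So both fans are clean, contrary to Lemma 6(1).

Now let $u$ be a major and let $s$ be $u$-odd. By Lemma 7, $u$ has neighbours $p,p'$ in the two corners at $s$. The 4-cycle $upsp'$ crosses the hole once. ∎

## 5. Surfaces of non-negative Euler characteristic

**Proposition 9.** *If $\chi(S)\ge0$, then $n=5$.*

*Proof.* Suppose $k\ge3$. By Proposition 8 we may choose $C$ to have a major, and then $C$ is non-separating. Cutting $S$ along $C$ gives a disc, an annulus or a Möbius band. Its boundary vertices correspond to the corners of $C$.

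Lift the triangulation to the universal cover $\Sigma$ of the cut surface. This is a disc or an infinite strip. The *feet* of an interior vertex of $\Sigma$ are its neighbours on the boundary. They correspond to the neighbours on $C$ of its image in $G$.

A *pocket* is a disc in $\Sigma$ bounded by a boundary path $w_0\dots w_t$, with $t\ge2$, and two edges joining $w_0$ and $w_t$ to an interior vertex of $\Sigma$.

**Case 1: there is a pocket.**

Choose a pocket $\Delta$ with the fewest faces. Let $u_0\in G$ be the image of the vertex joined to $w_0$ and $w_t$. By minimality, that vertex has no foot among $w_1,\dots,w_{t-1}$, and no vertex in the interior of $\Delta$ has two non-consecutive feet. Therefore:

> (8) The corners $w_1,\dots,w_{t-1}$ contain no twin and no major. A vertex outside $C$ with a neighbour in one of them is either $u_0$, or a non-major lying in no corners other than $w_0,\dots,w_t$.

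If $t\ge5$, then $C$ is straight at the images of $w_2$ and $w_3$. The images of $w_1$ and $w_4$ then have the same colour, contrary to Lemma 6(1). So $t\le4$.

Write $C=wx_1\dots x_{2k}$, where $w_0,w_1,w_2$ lie over $x_{2k},w,x_1$. Let $Y$ be the set of majors seeing $wx_{2k}$, and $Z$ the set of majors seeing $wx_1$. Among the $x_i$, vertices of $Y$ have only neighbours of even index, and vertices of $Z$ only neighbours of odd index.

By (8) and Lemma 6(3), every corner at $x_2,\dots,x_{2k-1}$ other than $w_0,\dots,w_t$ meets $Y\cup Z\cup\{u_0\}$. This applies to both corners at $x_4$, so there is $y\in Y\setminus\{u_0\}$. It is not adjacent to $x_1$. If $t\ge3$, Lemma 6(2) gives $y$ a neighbour in the corner $w_2$, contrary to (8). Hence $t=2$.

Thus $u_0$ is adjacent to $x_1$ and $x_{2k}$, and by (W) not to $w$. Each of $x_2,\dots,x_{2k-1}$ has at least two neighbours in $Y\cup Z\cup\{u_0\}$.

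Let $B$ be the bipartite graph on $Y\cup Z$ formed by the edges between $Y$ and $Z$. Say it has $m$ vertices and $e$ edges. If $y\in Y$ and $z\in Z$ are adjacent to consecutive vertices of $x_2\dots x_{2k-1}$, then $yz$ is an edge, since otherwise there is a 5-hole through $w$. It follows that $B$ has no isolated vertex.

By (W), one of $x_2,x_3,x_4$ is not adjacent to $u_0$. That vertex has two neighbours in $Y\cup Z$, and these have a common neighbour in $B$. So $B$ has a vertex of degree at least two, and $2e>m$.

Let $H$ consist of $C$, $B$, $u_0$ and all edges between $C$ and $Y\cup Z\cup\{u_0\}$. It has $V=2k+2+m$ vertices and
$$E\ \ge\ (2k+1)+2(m+1)+2(2k-2)+e\ =\ 6k-1+2m+e$$
edges.

The graph $H-\{w,u_0\}$ is bipartite, and $u_0$ lies in at most one triangle of $H$. The vertex $w$ has degree $m+2$ in $H$. Its angle corresponding to $w_1$ lies between the non-adjacent vertices $x_1,x_{2k}$, so at most $m+1$ triangular faces contain $w$. Thus $T\le m+2$, and (E) gives
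$$\chi(S)\le 3-k+\frac{m-2e}{4}<0,$$
a contradiction.

**Case 2: there is no pocket.**

Every lift of a twin or a major has two non-consecutive feet, and these must lie on different boundary components. So $\Sigma$ is a strip, and every such lift has feet on both boundary lines.

Fix a major $u$ and a lift $\tilde u$. By Lemma 7, $u$ has a neighbour in each of the $2k$ corners at $u$-odd vertices. Lifting gives paths of length two from $\tilde u$, through interior vertices, to $2k$ pairwise non-consecutive boundary vertices. Call one of these boundary vertices *inner* if it lies between two others on its line. At least $2k-4\ge2$ of them are inner.

Let $\kappa$ be inner, lying between $\kappa_1$ and $\kappa_2$. Let $\tilde up_1\kappa_1$ and $\tilde up_2\kappa_2$ be the corresponding paths. As there is no pocket, $p_1\ne p_2$, and neither is adjacent to $\kappa$. Nor is $\tilde u$ adjacent to $\kappa$, since $\kappa$ lies over a $u$-odd vertex.

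The path $\kappa_1p_1\tilde up_2\kappa_2$ cuts a disc $\Delta$ off the strip. No twin or major has a lift in the interior of $\Delta$. So the corner $\kappa$ contains no twin and no major. By Lemma 6(2), its vertex on $C$ has the colour of $u$.

By Lemma 6(1), all inner corners therefore belong to one vertex $s$. Hence $k=3$ and both corners at $s$ are inner. In particular, no major is adjacent to $s$.

By Lemma 6(2), every major has the colour of $s$ and a neighbour in the corner $\kappa$. So it has a lift in $\Delta$, which must be $p_1$, $\tilde u$ or $p_2$. The colours of $p_1$ and $p_2$ differ from that of $u$. Hence $u$ is the only major. But a hole of length seven turns somewhere, and so has two majors. This is a contradiction. ∎

**The graph $J$.** Take the complete bipartite graph with classes $\{x_1,x_3,a,a'\}$ and $\{x_2,x_4,b,b'\}$. Delete the edge $x_1x_4$, and add a vertex $w$ adjacent to $x_1,x_4,a,a',b,b'$. The resulting graph $J$ has 9 vertices and 21 edges. It contains the 5-hole $C_J=wx_1x_2x_3x_4$.

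Consider the following twelve cycles of $J$:
$$\begin{gathered}wx_1b,\quad wba,\quad wax_4,\quad wx_4a',\quad wa'b',\quad wb'x_1,\\ x_1x_2a'b,\quad x_2x_1b'a,\quad x_2x_3b'a',\quad x_3x_2ab,\quad x_3x_4ab',\quad x_4x_3ba'.\end{gathered}\tag{9}$$
Each edge occurs once in each direction, and the angles at each vertex form a single cycle. Since $9-21+12=0$, these are the faces of an embedding of $J$ in the torus.

**Proposition 10.** *If $\chi(S)\ge0$, then $S$ is the torus, and $G$ contains an induced copy of $J$ embedded with the faces* (9).

*Proof.* By Proposition 9, we may write $C=wx_1x_2x_3x_4$, with colours $3,1,2,1,2$. Put $A=N(w)\cap N(x_2)$ and $B=N(w)\cap N(x_3)$. The vertices of $A$ have colour 1, and those of $B$ have colour 2.

Walk along the link of $x_2$ from $x_3$ in each direction, and let $a,a'$ be the first vertices of $A$ encountered. Suppose $a$ has a non-neighbour $q\in B$. Then $wax_2x_3q$ is a 5-hole turning at $x_2$. By Lemma 5, each of its corners at $x_2$ contains a blocker. Such a blocker sees $wq$, and so lies in $A$. This contradicts the choice of $a$.

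Hence $a$, and likewise $a'$, is adjacent to all of $B$. Neither equals $x_1$, since $x_4\in B$. So they lie in different corners of $C$ at $x_2$. Symmetrically, there are $b,b'\in B$ in different corners at $x_3$ that are adjacent to all of $A$. These nine vertices induce $J$.

Every triangle of $J$ contains $w$, so $J$ has at most six triangular faces. Now (E) gives
$$0\le\chi(S)\le 9-21/2+6/4=0.$$
So all faces of $J$ are discs, the six faces at $w$ are triangles, and the others are quadrilaterals.

After renaming, the cyclic order at $w$ is $(x_1,b,a,x_4,a',b')$. Up to reversal, the cyclic orders at $x_1,x_2,x_3,x_4$ are then
$$(w,b,x_2,b'),\quad(x_1,a,x_3,a'),\quad(x_2,b,x_4,b'),\quad(w,a,x_3,a').$$
The quadrilaterals are now forced.

- A face $x_1x_2ab$ would close the cyclic order at $b$ after only $w,x_1,a$. So the faces on $x_1x_2$ are as in (9).
- A face $x_2x_3b'a$ would then repeat the angle $x_2ab'$. So the faces on $x_2x_3$ are as in (9).
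- A face $x_3x_4ab$ would then repeat the angle $x_3ba$. So the faces on $x_3x_4$ are as in (9).

Thus the embedding is (9), and $S$ is the torus. ∎

## 6. A family of strongly t-perfect graphs

Two vertices form an *even pair* if every induced path between them is even. A *$J$-sum* is a graph obtained from $J$ by successively gluing on $K_4$-free perfect graphs $D$ without isolated vertices, each in one of two ways:

- along a triangle;
- along one of the six quadrilaterals in (9), which must be induced in $D$, with both pairs of opposite vertices being even pairs of $D$.

**Proposition 11.** *Every $J$-sum $G$ is strongly t-perfect.*

*Proof.* We first show that $\mathrm{SSP}(G)$ is described by non-negativity, the clique inequalities, and the single inequality $\sum_{v\in C_J}f(v)\le2$.

Let $f$ be a rational point satisfying these inequalities. A *multicolouring* assigns to each vertex $v$ a set $I_v\subseteq\{1,\dots,N\}$ of size $Nf(v)$, so that adjacent vertices receive disjoint sets. We have $f\in\mathrm{SSP}(G)$ if and only if a multicolouring exists for sufficiently divisible $N$.

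*Colouring $J$.* Put
$$\alpha=\max(f(a),f(a')),\qquad \beta=\max(f(b),f(b')),\qquad \gamma=1-\alpha-\beta\ge0.$$
Writing $r^+=\max(r,0)$, define $g$ on $C_J$ by
$$g(w)=f(w),\qquad g(x_i)=(f(x_i)-\alpha)^+\ \ (i=1,3),\qquad g(x_i)=(f(x_i)-\beta)^+\ \ (i=2,4).$$
Then $g(p)+g(q)\le\gamma$ for each edge $pq$ of $C_J$. For $x_1x_2$ this says
$$\max(f(x_1),\alpha)+\max(f(x_2),\beta)\le1,$$
which is an edge inequality of $J$. For $wx_1$ it says
$$f(w)+\max(f(x_1),\alpha)+\beta\le1,$$
which is a triangle inequality of $J$. The other edges are analogous.

The sum of $g$ over $C_J$ is at most $2\gamma$. If $g$ vanishes somewhere, this follows from the bounds on edges. Otherwise it follows from the inequality for $C_J$.

Since the 5-cycle is t-perfect, $g\in\gamma\,\mathrm{SSP}(C_J)$. So, using $\gamma N$ colours, we can properly assign $Ng(v)$ colours to each $v\in C_J$.

Divide the remaining colours into two ordered blocks of sizes $\alpha N$ and $\beta N$. Give each $v\in\{x_1,x_3,a,a'\}$ the first $N\min(f(v),\alpha)$ colours of the first block. Give each $v\in\{x_2,x_4,b,b'\}$ the first $N\min(f(v),\beta)$ colours of the second. This completes a multicolouring of $J$.

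In each quadrilateral of (9), a pair of opposite vertices consists of some $x_i$ and one of $a,a',b,b'$ from the same bipartition class. So opposite vertices receive *nested* colour sets.

*Extending to a piece $D$.* Since $D$ is perfect, it has a multicolouring. If $D$ is glued along a triangle, we permute its colours to agree with those already on the triangle.

Suppose $D$ is glued along a quadrilateral, and opposite vertices $p,p'$ have non-nested sets in the multicolouring of $D$. Choose $i\in I_p\setminus I_{p'}$ and $j\in I_{p'}\setminus I_p$. The vertices of $D$ carrying exactly one of $i,j$ induce a bipartite graph with $p,p'$ on opposite sides. As they form an even pair, they lie in different components. Exchange $i$ and $j$ on the component of $p$.

This increases $|I_p\cap I_{p'}|$. It does not affect the other two vertices of the quadrilateral, which carry neither colour. Repeating, we make both opposite pairs nested. A multicolouring of a quadrilateral with both opposite pairs nested is unique up to permuting colours. So we can again match the colouring of $J$. This proves the description of $\mathrm{SSP}(G)$.

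*Total dual integrality.* Let $c$ be an integral weight function, which we may assume is non-negative. Let $\alpha_c$ be the maximum weight of a stable set. We need a family of edges, triangles (each of cost 1) and copies of $C_J$ (each of cost 2) that covers each vertex $v$ at least $c(v)$ times and costs at most $\alpha_c$.

We use induction on $\alpha_c$, the case $\alpha_c=0$ being trivial. By LP duality, there is a fractional cover of cost $\alpha_c$ by cliques and $C_J$.

Suppose it uses a clique $K$. By complementary slackness, every maximum-weight stable set meets $K$, and does so in a vertex of positive weight. Hence $c'=(c-\mathbf 1_K)^+$ satisfies $\alpha_{c'}\le\alpha_c-1$. Cover $c'$ by induction, and add an edge or triangle containing $K$.

Otherwise the fractional cover is $\mu$ times $C_J$, with $\mu\ge\max_v c(v)$. Then $\max_v c(v)$ copies of $C_J$ suffice. ∎

## 7. Proofs of the theorems

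**Proof of Theorem A.** It remains to prove (d)⇒(c). By Proposition 4, $G$ is 3-colourable. If $G$ had an odd hole, Proposition 8 would exclude (Sep), and Proposition 10 would exclude the three listed surfaces. So $G$ has no odd hole, and is perfect and $K_4$-free. ∎

**Proof of Theorem B.** Let $G$ triangulate the torus and satisfy (d). It is 3-colourable by Proposition 4. If it has no odd hole, it is perfect, strongly t-perfect, and has no induced $J$.

Otherwise, by Proposition 10, it contains an induced $J$ with the faces (9). By Proposition 11, it suffices to show that $G$ is a $J$-sum. Let $D$ be the subgraph of $G$ drawn in a closed face of $J$. It is an induced subgraph.

If the face is a triangle, then $D$ is a triangle or a triangulation of the sphere. In the latter case it is perfect by Theorem A.

Suppose the face is a quadrilateral. Let $p,p'$ be opposite vertices, and let $Q$ be an induced $p$–$p'$ path in $D$. If $Q$ uses another boundary vertex, it has length two. Otherwise $Q^\circ$ lies in the open face.

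In the latter case, note that $p,p'$ have at least three common neighbours in $J-w$. Choose one, $q$, that is not on this face. An induced $p$–$p'$ path $P$ in $N(q)$ is even, because $p,p'$ have the same colour. The other two boundary vertices have the colour of $q$, so $P^\circ$ lies outside the closed face. Thus $P\cup Q$ is a hole. It is even by (W), so $Q$ is even. Hence both opposite pairs are even pairs of $D$.

Add to $D$ a new vertex $r$ adjacent to its four boundary vertices. This gives a 3-colourable triangulation $D'$ of the sphere. By the even pair property, no odd hole of $D'$ contains $r$ or three boundary vertices. As $D'$ is also $K_4$-free, $r$ belongs to no loose odd wheel. So $D'$ satisfies (d). By Theorem A, $D'$ is perfect, and hence so is $D$. Thus $G$ is a $J$-sum. ∎

**Proof of Theorem C.** In each of the six quadrilaterals of (9), insert a vertex adjacent to its four boundary vertices. This gives a triangulation $G_0$ of the torus with 15 vertices. It is a $J$-sum whose pieces are wheels with four spokes. So it is strongly t-perfect, and it contains the odd hole $C_J$.

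Both the torus and the projective plane also have perfect $K_4$-free triangulations. To obtain them, take the standard quadrangulations by $K_{4,4}$ and $K_{3,4}$ respectively, and insert a vertex in every face. The result is 3-colourable. A hole through an inserted vertex enters and leaves it through the same class of the bipartite graph, so every hole is even.

Every surface in the theorem is the connected sum of a torus with some number of tori or projective planes. Form the corresponding connected sum of $G_0$ with these perfect triangulations, along facial triangles. The result is a $J$-sum containing $C_J$. It is therefore strongly t-perfect and imperfect. ∎

I do not know whether (Sep) in Theorem A can be weakened to the condition that all triangles separate.
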